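\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tB}{\widetilde{B}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[An elementary proof of strong unique continuation for waves]
{An elementary proof of strong unique continuation for hyperbolic equations
with time independent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Strong unique continuation, hyperbolic equations, logarithmic stability,
monotonicity formulas.}
\subjclass[2020]{35B60, 35L10, 35R25}

\begin{abstract}
We give a short, self-contained proof of Vessella's quantitative estimate of strong
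unique continuation from a time segment for the equation
$\partial_t^2u+a(x)\partial_tu=\dive(A(x)\nabla u)+b(x)\cdot\nabla u+c(x)u$,
with $A$ Lipschitz and $a,b,c$ bounded. It uses a Taylor polynomial in time,
integration by parts and a linear differential inequality, and needs no Carleman
estimate. The exponent in the logarithmic bound improves from any $\alpha<1/2$ to
$\alpha=1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the equation
\begin{equation}\label{wave}
\partial_t^2u+a(x)\partial_tu-Lu=0\quad\text{in }B_{\rho_0}\times(-T,T),
\end{equation}
where $B_{\rho_0}$ is a ball of $\R^n$, $n\geq2$, and
\[
Lu=\dive(A(x)\nabla u)+b(x)\cdot\nabla u+c(x)u.
\]
The matrix $A$ is real, symmetric, uniformly elliptic and Lipschitz, while $a,b,c$
are only bounded. A solution is \emph{flat} on the segment $\{0\}\times(-T,T)$ if
\begin{equation}\label{flat}
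\|u\|_{L^2(B_r\times(-T,T))}=O(r^p)\quad\text{as }r\to0,
\quad\text{for every }p\in\mathbb{N}.
\end{equation}
The strong unique continuation property (SUCP) asserts that such a solution
vanishes near the segment.

The first results are due to Masuda \cite{Ma}, on the whole time axis, and to
Baouendi and Zachmanoglou \cite{BZ}, for analytic coefficients. Lebeau \cite{Le}
treated a finite segment when $a=0$, and Vessella \cite{Ve1} made his theorem
quantitative. For the full equation \eqref{wave}, both the SUCP and a logarithmic
stability estimate were proved by Vessella in \cite{Ve2}. The papers
\cite{Le,Ve1,Ve2} pass to an elliptic equation in $n+1$ variables and then invoke a
Carleman estimate with singular weight \cite{AKS,EV}. For elliptic equations there is
a second classical approach to the SUCP, through the frequency function of Almgren
and of Garofalo and Lin \cite{GL}.

Here we prove the main theorem of \cite{Ve2} (Theorem \ref{main} below) from first
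principles. There are two steps. First we average $u$ in time $k+3$ times, over
intervals of length $1/(k+3)$, and evaluate a Taylor polynomial of the result $w$ at
an imaginary time:
\[
v(x,y)=\sum_{j=0}^{k+1}\partial_t^jw(x,0)\frac{(iy)^j}{j!}.
\]
Then $v$ solves an elliptic equation up to an error of size $(C|y|)^k$, and
$v(\cdot,y)$ is within $Ck^{-1/2}$ of $u(\cdot,0)$ for small $y$.

Next we compare the mass $h(r)$ of $v$ in the ball of radius $r$ with a weighted
energy $D(r)$. For a suitable $\tau(r)$ comparable to $k$, the function
$D-\tau h+kr^{2k}$ obeys a \emph{linear} differential inequality, and so it stays
nonnegative once it is nonnegative. Since $D\geq0$, it is nonnegative at any radius
where $h\leq r^{2k}$. From that radius on, $h+r^{2k}$ grows at least like a power of
$r$ with exponent comparable to $k$. As $h(1)$ is bounded, $h$ must be exponentially
small in $k$ at a fixed small radius.

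This argument takes the place of the Carleman estimate of \cite{Ve2}, and also of the
work needed to apply it: the cut-off functions, the estimates on annuli, and the
Caccioppoli and trace inequalities. It uses only $L^2$ norms of $v$ on balls, which
are what the hypotheses provide. No result on unique continuation or elliptic
regularity is quoted.

The ingredients have clear precedents. The reduction to an elliptic equation with an
error vanishing to order $k$ is the strategy of \cite{Le,Ve1,Ve2}. Iterated averages
are a classical device \cite[Section 1.3]{Ho}, and they enter \cite{Le,Ve1} through
Boman's transformation \cite{Bo}. The Taylor polynomial is the usual almost analytic
extension. Our $h$ and $D$ are Kukavica's functionals \cite{Ku}. The factor $\mu$ used
below comes from \cite{GL}, and the identities for $h$ and $D$, together with the
completion of a square, can be found in Davey \cite{Da}. Using $D-\tau h$ instead of
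$D/h$ is an idea of Weiss \cite{We}. In free boundary problems it has been used with
a variable $\tau$ (for instance in \cite{JP}) and with an added power of $r$ (for
instance in \cite{CV}). What this note contributes is their combination into a short
proof.

Section \ref{sec:results} contains the statements and the elliptic estimate. Section
\ref{sec:proof} contains the proof of Theorem \ref{main}.

\section{The main results}\label{sec:results}

\subsection{Notation and definitions}

We write $B_r$ and $\tB_r$ for the open balls of radius $r$ about the origin in $\R^n$
and $\R^{n+1}$, and $X=(x,y)$ for points of $\R^n\times\R$. Functions may be complex
valued, matrices carry the operator norm, and $u(t)$ stands for $u(\cdot,t)$. As in
\cite{Ve2}, solutions are taken in the class
\[
\mathcal{W}(J;\Omega)=C^0(J;H^2(\Omega))\cap C^1(J;H^1(\Omega))\cap C^2(J;L^2(\Omega)).
\]

\subsection{Statements of the main results}

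Fix positive numbers $\rho_0,T,\Lambda,\Lambda_1$ and $\lambda\in(0,1]$. The real
symmetric matrix $A$ and the lower order coefficients satisfy
\begin{gather}
\lambda I\leq A(x)\leq\lambda^{-1}I,\qquad
|A(x)-A(x_*)|\leq\Lambda\rho_0^{-1}|x-x_*|,\label{hypA}\\
T|a|+T^2\rho_0^{-1}|b|+T^2|c|\leq\Lambda_1\quad\text{a.e.}\label{hypabc}
\end{gather}
Given $\varepsilon,H>0$ and $r_0\in(0,\rho_0]$, we consider the smallness condition
and the a priori bound
\begin{gather}
\rho_0^{-n}T^{-1}\int_{-T}^T\int_{B_{r_0}}|u|^2\,dx\,dt\leq\varepsilon^2,\label{small}\\
\max_{|t|\leq T}\;\rho_0^{-n}\int_{B_{\rho_0}}
\left(|u(x,t)|^2+\rho_0^2|\partial_tu(x,t)|^2\right)dx\leq H^2.\label{apriori}
\end{gather}

\begin{theo}\label{main}
There are $C\geq1$ and $s_0\in(0,1/C)$, depending only on
$n,\lambda,\Lambda,\Lambda_1$ and $T/\rho_0$, with the following property. Let
$u\in\mathcal{W}([-T,T];B_{\rho_0})$ solve \eqref{wave}, and assume
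\eqref{hypA}--\eqref{apriori} with $r_0\leq s_0\rho_0$. Put $H_1=H+e\varepsilon$.
Then, for every $t_0\in(-T,T)$,
\begin{equation}\label{est1}
\rho_0^{-n}\int_{B_{(1-|t_0|/T)s_0\rho_0}}|u(x,t_0)|^2dx
\leq CH_1^2\min\left\{1,\frac{\log(\rho_0/r_0)}{\log(H_1/\varepsilon)}\right\}.
\end{equation}
In particular, for every $\alpha\in(0,1]$ and $\rho\in[r_0,s_0\rho_0]$,
\begin{equation}\label{est2}
\rho_0^{-n}\int_{B_{(1-|t_0|/T)\rho}}|u(x,t_0)|^2dx
\leq\frac{C(\rho_0/\rho)^CH_1^2}{\left(\theta\log(H_1/\varepsilon)\right)^\alpha},
\qquad\theta=\frac{\log(\rho_0/(C\rho))}{\log(\rho_0/r_0)}.
\end{equation}
\end{theo}

Theorem 2.1 of \cite{Ve2} is \eqref{est2} for $\alpha\in(0,1/2)$; see Remark
\ref{units} for the normalization of $H$.

\begin{cor}[SUCP]
Assume \eqref{hypA} and \eqref{hypabc}. A solution
$u\in\mathcal{W}([-T,T];B_{\rho_0})$ of \eqref{wave} that satisfies \eqref{flat}
vanishes for $|x|<(1-|t|/T)s_0\rho_0$.
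\end{cor}

\begin{proof}
Fix $H$ as in \eqref{apriori}. For each $p$, condition \eqref{small} holds with
$\varepsilon=C_pr_0^p$ for all small $r_0$. As $r_0\to0$, the right side of
\eqref{est1} tends to $CH^2/p$. Now let $p\to\infty$.
\end{proof}

\begin{rem}\label{units}
In \cite{Ve2} the factor $\rho_0^2$ in \eqref{apriori} is printed as $\rho_0$. That
hypothesis implies \eqref{apriori} with $H\max\{1,\sqrt{\rho_0}\}$ in place of $H$.
Hence Theorem \ref{main} contains the printed statement when $\rho_0\leq1$, and gives
it with an extra factor $\rho_0$ on the right when $\rho_0>1$.

With the printed weight, some dependence on large $\rho_0$ is unavoidable. Given a
small $s>0$, take a real nonzero $\chi\in C_0^\infty(s/2,s)$ and the free waves
\[
U_j(x,t)=\operatorname{Re}\frac1{2\pi}\int_\R\widehat\chi(\xi)\,
e^{i(jx_1+\xi x_2-t\sqrt{j^2+\xi^2})}\,d\xi .
\]
Then $U_j-\chi(x_2)\cos j(x_1-t)\to0$ uniformly for $|t|\leq1$, and
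$|\partial_tU_j|=O(j)$. Let $\rho_0=T=j^2$, $u=U_j(x/\rho_0,t/\rho_0)$ and
$\rho=2r_0=s\rho_0$. The printed bound holds with $H$ independent of $j$, and
$\varepsilon\to0$. Yet the left side of \eqref{est2} at $t_0=0$ has a positive limit.
\end{rem}

\subsection{Auxiliary result: a growth estimate for elliptic inequalities}

\begin{theo}\label{growth}
There is $\eta\in(0,1/2]$, depending only on $n$, such that the following holds. Let
$\mathcal{A}$ be a real symmetric $(n+1)\times(n+1)$ matrix function on $\tB_1$ with
$\mathcal{A}(0)=I$ and Lipschitz constant at most $\eta$. Let $k\geq n+15$, and let
$v\in H^2(\tB_1)$ and $F\in L^2(\tB_1)$ satisfy
\[
|\dive(\mathcal{A}\nabla v)|\leq\eta(|v|+|\nabla v|)+|F|,\qquad
\|F\|_{L^2(\tB_r)}\leq r^k\quad\text{for all }r\in(0,1].
\]
If $\|v\|_{L^2(\tB_1)}\leq1$ and $\|v\|_{L^2(\tB_{r_1})}\leq r_1^k$ for some
$r_1\in(0,1)$, then
\[
\int_{\tB_r}|v|^2\leq2r^{k/15}\quad\text{for all }r\in[r_1,1].
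\]
\end{theo}

\begin{proof}
Put $m=n+1\geq3$. In this proof, $C$ and the constants in $O(\cdot)$ depend only on $n$.

\smallskip
\textbf{Normalization.} Let
\[
\mu(X)=\frac{\mathcal{A}(X)X\cdot X}{|X|^2}
=1+(\mathcal{A}(X)-I)\frac{X}{|X|}\cdot\frac{X}{|X|},\qquad
G=\frac{\mathcal{A}}{\mu},\qquad Z=GX.
\]
The second formula for $\mu$ gives $|\mu-1|\leq\eta|X|$ and $|\nabla\mu|\leq3\eta$.
Hence $G\geq I/3$, $G(0)=I$, $|\nabla G|\leq C\eta$, and
\begin{equation}\label{Z}
Z\cdot X=|X|^2,\qquad\partial_jZ_l=\delta_{jl}+O(\eta|X|).
\end{equation}
By the product rule, $f=\dive(G\nabla v)$ satisfies
$|f|\leq C\eta(|v|+|\nabla v|)+2|F|$.

\smallskip
\textbf{Three identities.} For $r\in(0,1]$, write
$\langle\phi,\psi\rangle=\operatorname{Re}\int_{\tB_r}\phi\overline\psi$, with norm
$\|\cdot\|$, and $Z\phi=Z\cdot\nabla\phi$. Set
\[
\omega=\frac{r^2-|X|^2}2,\qquad E=G\nabla v\cdot\nabla\overline v,\qquad
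h(r)=\int_{\tB_r}|v|^2,\qquad D(r)=\int_{\tB_r}\omega E.
\]
Both $h$ and $D$ are absolutely continuous, and relations between their derivatives
are meant for a.e.\ $r$. The normal component of $Z$ on $\partial\tB_r$ equals $r$,
so the divergence theorem and \eqref{Z} give
\begin{equation}\label{id1}
rh'=\int_{\tB_r}\dive(|v|^2Z)=(m+O(\eta r))h+2\langle Zv,v\rangle.
\end{equation}
Since $\omega=0$ on $\partial\tB_r$ and $G\nabla\omega=-Z$, for every
$\phi\in H^1(\tB_r)$ we have
\begin{equation}\label{parts}
\operatorname{Re}\int_{\tB_r}\omega\,G\nabla v\cdot\nabla\overline\phi
=\langle Zv-\omega f,\phi\rangle.
\end{equation}
The choice $\phi=v$ gives
\begin{equation}\label{id2}
D=\langle Zv-\omega f,v\rangle.
\end{equation}
Next, $E\in W^{1,1}$ and $r^2=2\omega-Z\cdot\nabla\omega$, so that
\[
rD'=\int_{\tB_r}r^2E=2D+\int_{\tB_r}\omega\dive(EZ).
\]
By \eqref{Z}, $\nabla(Zv)=Z(\nabla v)+\nabla v+O(\eta r|\nabla v|)$. Together with
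$|\nabla G|\leq C\eta$, this yields
\[
\dive(EZ)=(m-2+O(\eta r))E+2\operatorname{Re}G\nabla v\cdot\nabla(Z\overline v).
\]
Thus \eqref{parts} with $\phi=Zv$ gives
\begin{equation}\label{id3}
rD'=(m+O(\eta r))D+2\langle Zv-\omega f,Zv\rangle.
\end{equation}

Since $\omega\leq r^2/2$, the bound on $f$ implies
$\|\omega f\|^2\leq C\eta^2r^2(h+D)+2r^{2k}$. We now fix $\eta$ so small that the
terms $O(\eta r)$ in \eqref{id1} and \eqref{id3} have modulus at most $r/2$, and
\begin{equation}\label{source}
\|\omega f\|^2\leq r(h+D)+2r^{2k}.
\end{equation}

\smallskip
\textbf{A linear differential inequality.} Define
\[
\tau(r)=\frac k2e^{-2r},\qquad Q=D-\tau h,\qquad q=Zv-\omega f-\tau v.
\]
Then $\tau'=-2\tau$ and $1\leq k/15\leq\tau\leq k/2$. By \eqref{id1} and \eqref{id3},
\[
rQ'\geq mQ+2\langle q,Zv\rangle+2r\tau h-\frac r2(D+\tau h).
\]
By \eqref{id2} we have $\langle q,v\rangle=Q$, and therefore
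\[
\langle q,Zv\rangle=\tau Q+\|q\|^2+\langle q,\omega f\rangle
\geq\tau Q-\frac14\|\omega f\|^2.
\]
Using \eqref{source} and $\tau\geq1$, we obtain
\[
rQ'\geq(m+2\tau)Q+2r\tau h-r(D+\tau h)-r^{2k}=\beta Q-r^{2k},
\]
where $\beta=m+2\tau-r\leq2k-1$. Consequently $W=Q+kr^{2k}$ satisfies
\[
rW'\geq\beta W+\bigl(k(2k-\beta)-1\bigr)r^{2k}\geq\beta W.
\]
Since $D\geq0$ and $h(r_1)\leq r_1^{2k}$, we have $W(r_1)\geq0$. Hence $W\geq0$ on
$[r_1,1]$, that is,
\begin{equation}\label{lower}
D\geq\tau h-kr^{2k}\quad\text{on }[r_1,1].
\end{equation}

\smallskip
\textbf{Conclusion.} By \eqref{id1}, \eqref{id2}, \eqref{source} and $m\geq3$,
\[
rh'\geq\left(m-\tfrac12\right)h+2D-h-\|\omega f\|^2\geq D-2r^{2k}.
\]
With \eqref{lower}, this gives on $[r_1,1]$
\[
r(h+r^{2k})'\geq\tau h+(k-2)r^{2k}\geq\frac k{15}(h+r^{2k}).
\]
So $r^{-k/15}(h+r^{2k})$ is nondecreasing on $[r_1,1]$, and its value at $r=1$ is at
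most $2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

A change of variables will reduce the theorem to the following statement. Here $\eta$
is the constant of Theorem \ref{growth}, and the absolute constant $s_*$ is defined by
$(2s_*)^{1/15}=e^{-11}$.

\begin{pr}\label{core}
Let $u\in\mathcal{W}([-1,1];B_1)$ solve \eqref{wave} with $\rho_0=T=1$. Suppose that
$A(0)=I$ and that, on $B_1$, the Lipschitz constant of $A$ and $|a|+|b|+|c|$ are at
most $\eta$. Suppose also that, for some $r_1\in(0,s_*]$, some integer $k\geq0$ and
all $t\in[-1,1]$,
\begin{equation}\label{normalized}
\|u(t)\|_{L^2(B_1)}\leq1,\qquad\|\partial_tu(t)\|_{L^2(B_1)}\leq1,\qquad
\|u(t)\|_{L^2(B_{r_1})}\leq r_1^k.
\end{equation}
Then, with $C_1\geq1$ depending only on $n$,
\[
\|u(0)\|^2_{L^2(B_{s_*})}\leq\frac{C_1}{k+1}.
\]
\end{pr}

The first bound in \eqref{normalized} settles the case $k<n+15$, so we assume
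$k\geq n+15\geq17$. Put $N=k+3$ and
\[
(S\phi)(t)=N\int_{t-1/(2N)}^{t+1/(2N)}\phi(\sigma)\,d\sigma,\qquad
w=S^Nu,\qquad w_j=\partial_t^jw(\cdot,0).
\]
Each average shortens the time interval by $1/(2N)$ at both ends, so $w$ is defined
for $|t|\leq1/2$.

\begin{lemma}\label{averages}
The functions $w_0,\dots,w_N$ belong to $H^2(B_1)$, and
\begin{align}
&Lw_j=w_{j+2}+aw_{j+1},&&0\leq j\leq k+1,\label{recursion}\\
&\|w_j\|_{L^2(B_R)}\leq(2N)^j\max_{|t|\leq1}\|u(t)\|_{L^2(B_R)},
&&0\leq j\leq N,\ 0<R\leq1,\label{wj}\\
&\|w_0-u(0)\|_{L^2(B_1)}\leq k^{-1/2}.\label{w0}
\end{align}
\end{lemma}

\begin{proof}
We have
$(\partial_tS\phi)(t)=N\bigl[\phi(t+\frac1{2N})-\phi(t-\frac1{2N})\bigr]$.
It follows that $w$ is of class $C^N$ with values in $H^2(B_1)$, and
$\partial_t^jw=(\partial_tS)^jS^{N-j}u$ gives \eqref{wj}. The coefficients do not
depend on $t$, so $w$ solves \eqref{wave}. Differentiating that equation $j$ times in
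$t$ gives \eqref{recursion}.

Finally, $w_0$ is the mean value of $u(\sigma)$, where $\sigma$ is a sum of $N$
independent variables uniformly distributed on $[-\frac1{2N},\frac1{2N}]$. The mean of
$\sigma^2$ is $1/(12N)$, and $\|u(\sigma)-u(0)\|_{L^2(B_1)}\leq|\sigma|$ by
\eqref{normalized}. The Cauchy--Schwarz inequality gives \eqref{w0}.
\end{proof}

\begin{lemma}\label{taylor}
Define
\[
v(x,y)=\sum_{j=0}^{k+1}w_j(x)\frac{(iy)^j}{j!},\qquad
F=\partial_y^2v+ia\,\partial_yv+Lv.
\]
Then $v\in H^2(\tB_1)$ and, for $0<R\leq1$,
\begin{equation}\label{vF}
\|v\|_{L^2(\tB_R)}\leq e^{5k}\max_{|t|\leq1}\|u(t)\|_{L^2(B_R)},\qquad
\|F\|_{L^2(\tB_R)}\leq e^{5k}R^k.
\end{equation}
Moreover,
\begin{equation}\label{close}
\|v(\cdot,y)-u(0)\|_{L^2(B_1)}\leq3k^{-1/2}\quad\text{for }|y|\leq k^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{recursion}, the terms of degree less than $k$ in $y$ cancel, leaving
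\[
F=w_{k+2}\frac{(iy)^k}{k!}+(w_{k+3}+aw_{k+2})\frac{(iy)^{k+1}}{(k+1)!}.
\]
For $|y|\leq1$, \eqref{wj} and the inequality $(2N)^j\leq j!\,e^{2N}$ give
\begin{gather*}
\|v(\cdot,y)\|_{L^2(B_R)}\leq e^{2N}\max_{|t|\leq1}\|u(t)\|_{L^2(B_R)},\\
\|F(\cdot,y)\|_{L^2(B_1)}\leq3(2N)^{k+3}\frac{|y|^k}{k!}\leq18e^{4N}|y|^k.
\end{gather*}
Squaring and integrating over $|y|<R$ yields \eqref{vF}, because
$18\sqrt2\,e^{4N}\leq e^{5k}$ for $k\geq17$. For $|y|\leq k^{-2}$, \eqref{wj} also gives
\[
\|v(\cdot,y)-w_0\|_{L^2(B_1)}\leq e^{2N|y|}-1\leq8/k\leq2k^{-1/2},
\]
and \eqref{close} follows from \eqref{w0}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Let $\mathcal{A}(x,y)=\operatorname{diag}(A(x),1)$. Then
\[
\dive_X(\mathcal{A}\nabla_Xv)=F-ia\,\partial_yv-b\cdot\nabla_xv-cv.
\]
By \eqref{normalized} and \eqref{vF}, Theorem \ref{growth} applies to $e^{-5k}v$ and
$e^{-5k}F$. It gives
\[
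\int_{\tB_{2s_*}}|v|^2\leq2e^{10k}(2s_*)^{k/15}=2e^{-k}.
\]
The ball $\tB_{2s_*}$ contains the cylinder $B_{s_*}\times\{|y|<s_*k^{-2}\}$. Hence
there is a $y$ with $|y|<k^{-2}$ and
$\|v(\cdot,y)\|^2_{L^2(B_{s_*})}\leq s_*^{-1}k^2e^{-k}$. By \eqref{close},
\[
\|u(0)\|_{L^2(B_{s_*})}\leq3k^{-1/2}+s_*^{-1/2}k\,e^{-k/2},
\]
which is at most an absolute constant times $(k+1)^{-1/2}$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
We first turn \eqref{small} into a bound at each time. Let
$g(t)=\rho_0^{-n}\|u(t)\|^2_{L^2(B_{r_0})}$. By \eqref{small}, \eqref{apriori} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{pointwise}
\max_{[-T,T]}g\leq\frac1{2T}\int_{-T}^Tg+\int_{-T}^T|g'|
\leq\frac{\varepsilon^2}2+\frac{3T}{\rho_0}\varepsilon H\leq C_0\varepsilon H_1,
\end{equation}
where $C_0=1+3T/\rho_0$.

Fix $t_0\in(-T,T)$. Let $M=A(0)^{1/2}$ and $\ell=\kappa(1-|t_0|/T)\rho_0$, with
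$0<\kappa\leq\min\{\sqrt\lambda,T/\rho_0\}$ to be chosen. Then $|t_0|+\ell\leq T$ and
\begin{equation}\label{balls}
B_{\sqrt\lambda\,\ell R}\subset\ell MB_R\subset B_{\rho_0R}\quad\text{for all }R>0.
\end{equation}
For $(x,t)\in B_1\times[-1,1]$, define
\[
U(x,t)=\left(\frac{\ell^n\det M}{C_0H_1^2\rho_0^n}\right)^{1/2}u(\ell Mx,t_0+\ell t).
\]
This function solves an equation of the form \eqref{wave} with coefficients
\[
M^{-1}AM^{-1},\qquad\ell a,\qquad\ell M^{-1}b,\qquad\ell^2c,
\]
all evaluated at $\ell Mx$. The new leading matrix equals $I$ at the origin. By
\eqref{hypA} and \eqref{hypabc}, its Lipschitz constant and the three other
coefficients are at most $\kappa$ times a constant depending on
$\lambda,\Lambda,\Lambda_1,T/\rho_0$. We fix $\kappa$, independently of $t_0$, so that
they satisfy the hypotheses of Proposition \ref{core}.

Let $s_1=\kappa\sqrt\lambda\,s_*$, suppose that $r_0\leq s_1\rho_0$, and put
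\[
r_1=\frac{r_0}{\rho_0}\leq s_*,\qquad
\xi=\frac{\log(1/r_1)}{\log(H_1/\varepsilon)},\qquad
k=\left\lfloor\frac1{2\xi}\right\rfloor.
\]
For $0<R\leq1$ we have
\[
\|U(t)\|^2_{L^2(B_R)}
=\frac{\rho_0^{-n}}{C_0H_1^2}\int_{\ell MB_R}|u(x,t_0+\ell t)|^2dx,
\]
and the same formula holds for $\partial_tU$ with $\ell\,\partial_tu$ in place of $u$.
So \eqref{apriori}, \eqref{balls} and $\ell\leq\rho_0$ give the first two bounds in
\eqref{normalized} for $U$. The third follows from \eqref{pointwise} and
\eqref{balls}, since
\[
\|U(t)\|^2_{L^2(B_{r_1})}\leq\varepsilon/H_1\leq r_1^{2k}.
\]
Proposition \ref{core} and the first inclusion in \eqref{balls} now yield
\[
\rho_0^{-n}\int_{B_{(1-|t_0|/T)s_1\rho_0}}|u(x,t_0)|^2dx
\leq\frac{C_0C_1H_1^2}{k+1}\leq2C_0C_1H_1^2\min\{1,\xi\}.
\]
This proves \eqref{est1} with $C=2C_0C_1$ and $s_0=\min\{s_1,1/(2C)\}$.

Finally, for $0<\alpha\leq1$ and $r_0\leq\rho\leq s_0\rho_0$ we have $\theta>0$ and
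\[
\min\{1,\xi\}\leq\xi^\alpha
=\left(\frac{\log(\rho_0/(C\rho))}{\theta\log(H_1/\varepsilon)}\right)^\alpha
\leq\frac{(\rho_0/\rho)^C}{\left(\theta\log(H_1/\varepsilon)\right)^\alpha}.
\]
Thus \eqref{est2} follows from \eqref{est1}.
\end{proof}

\end{document}
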